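\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title{Exact crossing numbers of highly twisted cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-trivial adequate knot with crossing number $c$ and writhe $w$. We show that for every $q\geq 2$, and all but finitely many $p$ coprime to $q$, the $(p,q)$-cable of $K$ has crossing number exactly $q^2c+(q-1)|p-qw|$.

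The main step holds for every companion: a nearly minimal diagram of a highly twisted cable displays a meridian disk of the companion solid torus.
\end{abstract}

\maketitle

\section{Introduction}

The crossing number $c(K)$ of a knot $K$ is the least number of crossings in a diagram of $K$. Its behavior under satellite operations is hard to control. The general lower bounds of Freedman and He \cite{FH}, Lackenby \cite{La} and Ketchell \cite{Ke} are far from the expected values. In this paper we find the exact value for cables of adequate knots, in particular of alternating knots, with any number of strands and enough twisting.

To state the results, let $V$ be a tubular neighborhood of $K$, with the Seifert framing. For coprime $p,q$ with $q\geq 2$, the cable $K_{p,q}$ is the closure in $V$ of the $q$-braid $\delta^p$, where $\delta=\sigma_1\cdots\sigma_{q-1}$. If $K$ is adequate, the numbers $c_\pm(K)$ of positive and negative crossings in an adequate diagram are invariants of $K$. We have $c(K)=c_+(K)+c_-(K)$, and we put $\writhe(K)=c_+(K)-c_-(K)$; see \cite{Li}. Cabling an adequate diagram gives
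\begin{equation}\label{upper}
c(K_{p,q})\leq q^2\,c(K)+(q-1)\,|p-q\,\writhe(K)|.
\end{equation}
Lower bounds for such cables were found by Stong \cite{Stong} and Stoimenow \cite{Stoi}. Building on \cite{KL}, Kalfagianni and McConkey \cite{KM} obtained $c(K_{p,q})\geq q^2c(K)+1$. This agrees with \eqref{upper} only when $q=2$ and $p=2\,\writhe(K)\pm1$. Baker and Motegi \cite{BM}, using an inequality of Diao \cite{Diao}, showed that $c(K_{p,q})-(q-1)|p|$ stays bounded as $p$ varies. We prove the following.

\begin{thm}\label{main}
Let $K$ be a non-trivial adequate knot and let $q\geq 2$. For all but finitely many integers $p$ coprime to $q$, we have
$$c(K_{p,q})=q^2\,c(K)+(q-1)\,|p-q\,\writhe(K)|.$$
\end{thm}

For example, the $(p,q)$-cable of the figure eight knot has crossing number $4q^2+(q-1)|p|$ once $|p|$ is large in terms of $q$.

Theorem \ref{main} rests on a structure theorem that does not involve adequacy. A \emph{box} in a diagram is a disk in which the diagram is a positive braid word. We think of it as a thickened disk, foliated by \emph{level disks} transverse to the strands. Reading the word from its start, we cut it into \emph{rows}, which are shortest subwords of consecutive letters containing every generator, and a remainder.

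\begin{thm}\label{visible}
Let $K$ be any non-trivial knot, $q\geq 2$ and $C>0$. If $p$ is large enough, then every diagram of $K_{p,q}$ with at most $(q-1)p+C$ crossings contains a box with $q$ strands and at least $\binom q2$ rows, with the following property. After an isotopy of $V$ fixing $K_{p,q}$, a level disk of the box lies in a meridian disk of $V$ that meets $K_{p,q}$ in exactly $q$ points.
\end{thm}

As an application we obtain the Enhanced Stable Crossing Number Conjecture of \cite{BM} for twist families of cables.

\begin{cor}\label{stable}
For any non-trivial knot $K$ and any $q\geq2$, we have $c(K_{p+q,q})=c(K_{p,q})+q(q-1)$ for all large $p$ coprime to $q$.
\end{cor}

We expect equality in \eqref{upper} for every $p$ when $K$ is non-trivial, but we do not prove this. Our argument says nothing about the finitely many remaining $p$, and we give no explicit bound on them.

In Section 2 we use Khovanov homology to treat satellites whose pattern is a pure braid. Sections 3 and 4 prove Theorem \ref{visible}, first up to homotopy and then up to isotopy. In Section 5 we smooth crossings in the box to pass from the cable knot to a pure braid satellite. The results of \cite{KL,KM} are not used.

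\section{Pure braid satellites of adequate knots}

\subsection{Preliminaries}
We use Khovanov homology over $\mathbb F_2$, and Bar-Natan's complex $[\tau]$ of an oriented tangle diagram $\tau$, in the dotted cobordism category \cite{Kh,BN}. A crossing of sign $\epsilon$ contributes $0$ or $\epsilon$ to the homological degree. We need the following facts.
\begin{enumerate}[(K1)]
\item If $K$ is adequate, then $\Kh^{-c_-(K)}(K)\neq0$ \cite[Section 7.7]{Kh}.
\item Oriented cobordisms induce maps of homological degree $0$. They depend, up to homotopy, only on the isotopy class of the cobordism, and they respect composition and planar gluing \cite{BN}.
\item The complex of morphisms from $[\tau_1]$ to $[\tau_2]$ is the Khovanov complex of the diagram obtained by gluing $\tau_2$ to the reflection of $\tau_1$.
\item Suppose that an underpass is moved by Reidemeister II and III moves. The usual homotopy equivalences do not decrease the degree contributed by the crossings off the underpass. Indeed, the equivalence for a III move is a triangular map between two cones on the saddle at the crossing being passed; see \cite{BN} and \cite[Section 3]{MWW}.
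\end{enumerate}

\begin{lem}\label{local}
Let $\tau_1$ consist of $2n+1$ vertical chords of a disk passing over a horizontal chord $\mathsf h$. Let $\tau_2$ have the same oriented endpoints, and consist of $2n+1$ horizontal chords passing under a vertical chord $\mathsf v$. Suppose that $\mathsf v$ and $\mathsf h$ are the middle chords of the two families, and let $\epsilon$ be the sign of their crossing. Then every chain map $[\tau_1]\to[\tau_2]$ of degree $0$ is homotopic to one that vanishes in degrees below $\min(0,\epsilon)$.
\end{lem}

\begin{proof}
By (K3), such a map is a cycle of degree $0$ for the glued diagram. Filter the complex of that diagram by the degree contributed by the crossings of $\tau_2$. All other crossings lie on the reflected copy of $\mathsf h$, which is an underpass. Move this underpass until it runs parallel to the chord $\mathsf h$ of $\tau_2$. It then has one crossing, of sign $-\epsilon$. So in the new diagram every state of total degree $0$ has $\tau_2$-degree $0$ or $\epsilon$. By (K4), our cycle is homologous to one of $\tau_2$-degree at least $\min(0,\epsilon)$, as required.
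\end{proof}

\subsection{Crossings between parallel components}
The crossings of a parallel copy over a knot were studied in \cite{FH,CKS}. We need a signed estimate for them. The position of the annulus in the proof is modeled on that of Menasco \cite{Me}.

\begin{prop}\label{parallel}
Let $A$ be an embedded annulus whose core is an adequate knot $K$, and orient its boundary curves $L,L'$ in parallel. In any diagram of $L\cup L'$, the number $k_-$ of negative crossings at which $L'$ passes over $L$ is at least $c_-(K)$.
\end{prop}

\begin{proof}
Lift the diagram to $\mathbb R^3$ so that $L\subset\{z>0\}$ and $L'\subset\{z<0\}$, except near the crossings where $L'$ passes over $L$. At each such crossing, make $A$ transverse to the vertical arc joining the two strands, and magnify a thin neighborhood of this arc. With $h=z-x^2+y^2$, we may then assume the following in the region $\{x^2+y^2\leq1,\ |h|\leq 2\}$. There are numbers $-1<h_0<\dots<h_{n+1}<1$ with
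$$L=\{y=0,\ h=h_0\},\qquad L'=\{x=0,\ h=h_{n+1}\},$$
and $A$ consists of the saddles $\{h=h_j\}$ for $1\leq j\leq n$, together with one half of each of the saddles $\{h=h_0\}$ and $\{h=h_{n+1}\}$. Outside these regions make $A$ transverse to $\{z=0\}$.

The rim of each full saddle meets $\{z=0\}$ in four points, which are the corners of a rectangle on the saddle. The rim of each half saddle meets $\{z=0\}$ in two points. Join them by a chord on the half saddle, called $\mathsf h$ if it is parallel to $L$ and $\mathsf v$ if it is parallel to $L'$. Let $L_1$ be the link formed by $A\cap\{z=0\}$ outside the regions, the chords $\mathsf h$ and $\mathsf v$, and the sides of the rectangles parallel to the $y$-axis. Define $L_2$ in the same way, using the sides parallel to the $x$-axis.

The diagrams of $L_1$ and $L_2$ agree, and have no crossings, outside the regions. In each region they are the tangles $\tau_1,\tau_2$ of Lemma \ref{local}, and $\epsilon$ is the sign of the original crossing. Moreover $A$ is the union of a cobordism from $L$ to $L_1$, the rectangles, and a cobordism from $L_2$ to $L'$.

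Push $A$ into $\mathbb R^3\times[0,1]$ as the graph of a function that is $0$ on $L$ and $1$ on $L'$. All such graphs are isotopic, and one of them is the trace of an isotopy from $L$ to $L'$. So by (K2) we get an isomorphism that factors as
$$\Kh(L)\to\Kh(L_1)\to\Kh(L_2)\to\Kh(L').$$
The middle map is a planar product of maps $[\tau_1]\to[\tau_2]$. By Lemma \ref{local} it vanishes in degrees below $-k_-$. Now (K1) gives $k_-\geq c_-(K)$.
\end{proof}

\begin{cor}\label{pure}
Let $K$ be adequate, and let $L$ be the closure in $V$ of a pure $q$-braid with exponent sum $e$. Every diagram of $L$ has at least $e+q\,c(K)+2q(q-1)\,c_-(K)$ crossings.
\end{cor}

\begin{proof}
Each component is a copy of $K$, so it has at least $c(K)$ self-crossings. Any two components form a closed pure $2$-braid in $V$, and hence bound an annulus with core $K$. By Proposition \ref{parallel}, the $i$-th component passes over the $j$-th at least $\mathrm{lk}_{ij}+2c_-(K)$ times. Sum over ordered pairs and use $\sum_{i\neq j}\mathrm{lk}_{ij}=e$.
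\end{proof}

\section{Boxes in diagrams of cables}

In this section and the next we fix a non-trivial knot $K$, an integer $q\geq2$ and a constant $C$. We write $J=K_{p,q}$, with $p$ large, and let $D$ be a diagram of $J$ with at most $(q-1)p+C$ crossings. \emph{Bounded} means bounded independently of $p$ and $D$. Schubert's genus formula gives
\begin{equation}\label{genus}
2g(J)-1=q\,(2g(K)-1)+(q-1)p\geq (q-1)p.
\end{equation}

\subsection{Boxes with at most $q$ strands}

\begin{lem}\label{boxes}
Boundedly many Reidemeister II moves turn $D$ into a closed braid diagram $\hat\beta$ with the following property. There are boundedly many disjoint boxes, each with at most $q$ strands and none containing a new crossing, that together contain all but boundedly many crossings of $\hat\beta$.
\end{lem}

\begin{proof}
By \eqref{genus}, the number $s$ of Seifert circles of $D$ is at most $C$. Vogel's algorithm \cite{Vo} turns $D$ into the closure of an $s$-braid word $\beta$ by at most $s^2$ Reidemeister II moves. Thus the length of $\beta$ is $|\beta|\leq(q-1)p+O(1)$.

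We use the $\mathfrak{sl}_q$ polynomial $\cP$, in a variable $v$; see \cite{Tu}. Let $\sigma_i$ act on the factors $i,i+1$ of $(\mathbb C^q)^{\otimes s}$ by
$$R(e_a\otimes e_b)=\begin{cases}e_b\otimes e_a& a<b,\\ -v^{-1}e_a\otimes e_a& a=b,\\ e_b\otimes e_a+(v-v^{-1})\,e_a\otimes e_b& a>b.\end{cases}$$
Then $\cP(\hat\beta)=(-v)^{q\,\writhe(\beta)}\operatorname{tr}(\beta\,\mu^{\otimes s})$, where $\mu$ is diagonal with entries $(-v)^{2a-q-1}$. The entries of $R^{\pm1}$ have degree at most $1$. The coefficient of $v$ in $R$ is the diagonal projection onto the $e_a\otimes e_b$ with $a>b$. There is no strictly decreasing sequence of $q+1$ indices. So a positive word of length $\ell$ that involves $q$ consecutive generators has entries of degree at most $\ell-1$. If $\beta$ has $n_-$ negative letters and $d$ disjoint factors of this kind, we get
\begin{equation}\label{deg}
\deg\cP(J)\leq (q+1)|\beta|-2q\,n_--d+(q-1)s.
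\end{equation}

On the other hand, decomposing $(\mathbb C^q)^{\otimes q}$ gives the cabling formula
$$\cP(J)=(-v)^{q(q-1)p}\sum_{\lambda\vdash q}\chi_\lambda(\delta^p)\,\cP_\lambda(K),$$
where $\chi_\lambda$ is the Hecke algebra character and $\cP_\lambda(K)$ is the $0$-framed colored invariant; compare \cite{RJ}. The full twist $\delta^q$ acts in $\lambda$ by $v^{-2\,\mathrm{cont}(\lambda)}$, where $\mathrm{cont}(\lambda)$ is the sum of the contents of the cells. This exponent is strictly largest for $\lambda=(1^q)$, for which $\cP_\lambda(K)=1$ and $\chi_\lambda(\delta^p)=v^{(q-1)p}$. Hence $\deg\cP(J)=(q^2-1)p$ for large $p$. By \eqref{deg}, $n_-$ and $d$ are bounded.

Cut $\beta$ at its negative letters and at the new crossings. Then read each piece in order, and cut at a letter whenever it completes a set of $q$ consecutive generators since the previous cut. This takes boundedly many cuts. Each remaining factor is a union of at most $s$ boxes with at most $q$ strands.
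\end{proof}

A sub-box of one of these boxes that contains a row is disjoint from the bigons created by the Reidemeister moves. So it is also a box of $D$, and from now on we work with $\hat\beta$.

\subsection{Subgroups generated by meridians}
Let $T=\partial V$, let $X=V\setminus\inte N(J)$ be the cable space, and let $G$ be the group of $K$. The group $\pi$ of $J$ splits along $T$ and along the cabling annulus:
$$\pi=G*_{\pi_1T}\pi_1X=G*_{\langle\kappa^q\rangle}\langle\kappa\rangle .$$
Here $\kappa$ is the class of the core of $V$. Let $\cT_0$ and $\cT$ be the two Bass--Serre trees, in this order. Let $\ab\colon\pi\to\ZZ$ be the linking number with $J$, so that $\ab(\kappa)=p$.

The space $X$ fibers over the circle with fiber a punctured meridian disk $P_0$. The group $\Phi=\pi_1P_0$ is normal in $\pi_1X$. It is free on meridians $x_1,\dots,x_q$ of $J$, and $m=x_1\cdots x_q$ is the meridian of $K$. By a \emph{meridian} we mean a conjugate of $x_1$ in $\pi$. A \emph{meridional basis} is an ordered basis of $\Phi$ consisting of $\Phi$-conjugates of the $x_i$.

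We have $\pi_1T\cap\Phi=\langle m\rangle$ and $\pi_1X=\pi_1T\cdot\Phi$. So an element of $\Phi$ that fixes an edge of $\cT_0$ is $\Phi$-conjugate to a power of $m$. In particular each meridian fixes exactly one vertex of $\cT_0$. Since $\langle\kappa\rangle\cap\Phi=1$, we also get:
\begin{equation}\label{ell}
\text{an element of $\Phi$ that fixes a vertex of $\cT$ is $\Phi$-conjugate to a power of $m$.}
\end{equation}
The next proof uses the folding methods of Stallings \cite{St} and Weidmann \cite{We}.

\begin{lem}\label{dichotomy}
Let $H\leq\pi$ be generated by meridians $y_1,\dots,y_n$, with $n\leq q$. Then either $H$ acts freely on $\cT$, or $n=q$ and $(y_1,\dots,y_q)$ is conjugate to a meridional basis.
\end{lem}

\begin{proof}
Among the generating sets of $H$ made of one $H$-conjugate of each $y_i$, choose one for which the subtree $\Gamma\subset\cT_0$ spanned by the fixed vertices has the fewest edges. For a vertex $w$ of $\Gamma$, let $H_w$ be generated by the chosen generators that fix $w$. No $h\in H_w$ carries an edge of $\Gamma$ at $w$ to another edge of $\Gamma$. Otherwise, conjugating the generators beyond the first edge by $h$ would make $\Gamma$ smaller.

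If $H_w$ has fewer than $q$ generators, then abelianizing $\Phi$ shows that it contains no conjugate of $m^k$ with $k\neq0$. It then acts freely on the edges at $w$. If $\Gamma$ has an edge, this holds for every $w$. The Bass--Serre tree of the free product of the $H_w$ over $\Gamma$ then maps to $\cT_0$ by a locally injective map, and hence embeds. So every element of $H$ that fixes a vertex of $\cT_0$ is conjugate into some $H_w$. This is also true if $\Gamma$ is a point.

Suppose that a non-trivial element of $H$ fixes a vertex of $\cT$. Then it fixes a vertex of $\cT_0$. By \eqref{ell}, some $H_w$ contains a conjugate of $m^k$ with $k>0$. Hence $n=q$ and $\Gamma$ is a point. After conjugation, $H\leq\Phi$ and the $y_i$ are $\Phi$-conjugates of distinct $x_j$.

Spell the $y_i$ by a wedge of $q$ stems, each ending in a one-edge loop, and fold this graph. At every stage it is a tree with $q$ loops attached. In the folded graph, a closed path reads the positive word $m^k$. It cannot use an edge of the tree, which it would have to cross in both directions. So all the loops are at one vertex, and $H=\Phi$.
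\end{proof}

In the Cayley tree of $\Phi$, call a translate of the axis of $m$ a \emph{line}. For a meridional basis $y$, let $\cH_y$ be the convex hull of the axes of its elements. For a line $\fa$ and a set $Y$, let $d_\fa(Y)$ be the diameter of the nearest point projection of $Y$ to $\fa$.

\begin{lem}\label{hull}
There is a constant $b=b(q)$ such that the following hold for every line $\fa$ and all meridional bases $y,y'$.
\begin{enumerate}[(a)]
\item $d_\fa(\cH_y)\leq 2q+1$.
\item If $g=y_1\cdots y_k=y'_1\cdots y'_k$ for some $1\leq k\leq q$, and $\fa$ is not the axis of $g$, then $d_\fa(\cH_y\cup\cH_{y'})\leq b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The axis of $y_i$ shares at most one edge with $\fa$. So it suffices to show that the bridge between the axes of $y_i$ and $y_j$ shares at most $2q-1$ edges with $\fa$. We look at the last fold, as in \cite{HW}. Conjugate the basis so that the bridge starts at $1$, and assume that it is not a point. Its label is then the stem of $y_j$ in the wedge used above, with all stems reduced. This wedge folds to the standard rose.

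Just before the last fold there are two vertices and one edge joining them. Both vertices carry loops, because throughout the folding a vertex without loops has two outgoing edges with different labels. A path in this graph that reads a subword of $\cdots mmm\cdots$ crosses the joining edge at most once, and reads at most $q-1$ letters at each vertex. The bridge is read by a path in this graph, so the claim follows.

(b) Let $o\in\cH_y$. Since $\cH_y$ meets $y_i\cH_y$, the segment $[o,go]$ lies in a chain of $k+1$ translates of $\cH_y$. By (a), it and all its translates project to $\fa$ with diameter at most $b_0=(q+1)(2q+1)$. It contains a fundamental segment of the axis of $g$. So the projection of $\cH_y$ is within $b_0$ of the projection of this axis, and the same holds for $\cH_{y'}$.

Let $|g|$ be the translation length of $g$. Two periodic words with periods $|g|$ and $q$ that agree on $|g|+q$ consecutive letters are equal. So the axis of $g$ overlaps $\fa$ in fewer than $|g|+q$ edges. A segment of length $|g|$ on the axis lies in two fundamental segments. Hence the overlap has length at most $2b_0+q$, which proves (b).
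\end{proof}

\subsection{A box with large drift}
At each level of a box the strands carry Wirtinger generators $y_1,\dots,y_n$. The subgroup that they generate does not depend on the level, and neither does their product. The product $y_1\cdots y_k$ is unchanged by every letter except $\sigma_k$.

Call the box \emph{free} or \emph{meridional} according to the two cases of Lemma \ref{dichotomy}. In a meridional box we conjugate so that each level carries a meridional basis. If $y,y'$ are the bases at the two ends of a sub-box, we call $d_\fa(\cH_y\cup\cH_{y'})$ its \emph{drift} along $\fa$.

Drift is subadditive. The hulls at consecutive levels share an axis, so one letter has drift at most $4q+2$. For $k<q$ the axis of $y_1\cdots y_k$ is not a line, so a word that omits a generator has drift at most $b$. Therefore
\begin{equation}\label{row}
\text{a row, or a remainder, has drift at most $b+4q+2$.}
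\end{equation}

\begin{prop}\label{drift}
Let $M\geq 1$. If $p$ is large enough, one of the boxes of Lemma \ref{boxes} is meridional and has drift greater than $M$ along some line.
\end{prop}

\begin{proof}
Suppose not. We construct a split quasimorphism, in the sense of Rolli \cite{Ro}, that is bounded on every passage through a box but large on the longitude.

Let $w_0$ be the vertex of $\cT$ fixed by $\kappa$. Give the vertex $gw_0$ the height $h(gw_0)=\ab(g)\in\ZZ/p$. Differences of heights are $\pi$-invariant. Let $a$ be a positive integer, to be chosen below. For $x\in\ZZ/p$, let $u(x)$ be the representative of $ax/p$ modulo $1$ in $(-\frac12,\frac12)$, and put $u(x)=0$ if there is none. The function $u$ is odd. If $w_0,w_1,\dots,w_r=gw_0$ are the successive vertices of the orbit of $w_0$ on the geodesic to $gw_0$, put
$$\psi(g)=\sum_{i=1}^r u\big(h(w_i)-h(w_{i-1})\big),\qquad \varphi(g)=\psi(g)-\frac ap\,\ab(g).$$
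Comparing the three sides of a tripod gives $|\varphi(gg')-\varphi(g)-\varphi(g')|\leq\frac32$. The homogenization $\bar\varphi(g)=\lim\varphi(g^n)/n$ is thus within $\frac32$ of $\varphi$, has defect at most $6$, is conjugation invariant, and is additive on commuting elements.

\smallskip
\noindent{\bf Choice of $a$.} For each free box, with subgroup $H$, the core of $\cT/H$ is a finite graph of rank at most $q$. So it has boundedly many vertices of valence at least $3$, each of bounded valence. Lift each such vertex of type $G$, together with its edges in the core, and record the differences of the heights of its neighbors. Over all free boxes we record at most $k$ residues, with $k$ bounded.

Put $a_0=\lfloor p/(4^{k+1}M)\rfloor$, and apply the pigeonhole principle to $0,a_0,\dots,4^ka_0$. We get an integer $a$ with
$$a_0\leq a\leq p/(4M)$$
such that $ax/p$ is at distance less than $\frac14$ from $\ZZ$ for every recorded $x$.

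\smallskip
\noindent{\bf Meridional boxes.} The cabling annulus meets $P_0$ in the sides of a $q$-gon with vertices at the punctures. Starting from the center, the loop $x_i$ leaves the polygon through side $i-1$ and returns through side $i$. Call a maximal subword of a reduced word that is a subword of $\cdots m^{\pm1}m^{\pm1}\cdots$ a \emph{run}. The loop of a reduced word, once tightened, makes one excursion out of the polygon for each run. Between excursions it joins distinct sides. So it traces a geodesic in $\cT$, and
$$\varphi(g)=\sum_{\text{runs}}\big(u(N)-aN/p\big)\qquad(g\in\Phi),$$
where $N$ is the signed length of the run. Hence $\varphi(g)=0$ if all runs have length at most $M$. In particular $\bar\varphi$ vanishes on meridians.

Follow a strand through a meridional box. Let $W$ be the product of the generators that it passes under, so that $W^{-1}y_iW=y'_j$. If $o$ is a vertex on the axis of $y_i$, the segment $[o,W^{-1}o]$ joins $\cH_y$ to $\cH_{y'}$. By assumption it overlaps each line in at most $M$ edges. Its label is a conjugate of $W^{-1}$, and so $|\bar\varphi(W)|\leq\frac32$.

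\smallskip
\noindent{\bf Free boxes.} For $g\in H$, the homogenization $\bar\psi(g)$ is a sum over the turns that the immersed loop of $g$ makes at vertices of type $G$ in the core of $\cT/H$. If such a vertex has neighbors of heights $h_1,\dots,h_d$, the turn from $i$ to $j$ contributes
$$u(h_j-h_i)=u(h_j-h_1)-u(h_i-h_1).$$
For $d=2$ this equality holds because $u$ is odd. For $d\geq3$ the two sides differ by an integer, and each of the three terms has absolute value less than $\frac14$. So $\bar\psi|_H$ is the evaluation of a $1$-cochain, and $\bar\varphi|_H$ is a homomorphism. It vanishes on the generators, and hence on $H$.

\smallskip
\noindent{\bf The longitude.} The blackboard longitude $\ell$ of $\hat\beta$ is the product of the generators that the knot passes under, with signs. By Lemma \ref{boxes} it has boundedly many factors, each of which is a meridian, the inverse of a meridian, or the word of one passage through a box. So $|\bar\varphi(\ell)|$ is bounded. But up to conjugacy $\ell$ is the product of the peripheral element $\kappa^q$ and a power of a meridian that commutes with it. As $\kappa$ fixes $w_0$, we get $|\bar\varphi(\ell)|=|\bar\varphi(\kappa^q)|=qa\geq qa_0$. This is a contradiction for large $p$.
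\end{proof}

\section{Visibility of a meridian disk}

Let $B$ be a box given by Proposition \ref{drift}, where $M>b$ is a large constant. By Lemma \ref{hull}(b), the line $\fa$ of large drift is the axis of $y_1\cdots y_q$. Abelianizing $\Phi$, we see that this product is conjugate to $m$. We conjugate so that
$$y_1\cdots y_q=m.$$
Every sub-box then has drift at most $b$ along each line other than $\fa$.

Let $B_0$ be $B$ without its remainder, and let $B_{j+1}$ be obtained by removing $2q$ rows from each end of $B_j$. We only use boundedly many $B_j$, with a bound that does not depend on $M$. By \eqref{row}, we can choose $M$ so that all of them have as much drift along $\fa$, and as many rows, as we like.

\subsection{An incompressible Seifert surface}
Let $F$ be the surface given by Seifert's algorithm for $\hat\beta$, with the Seifert circles capped off by nested domes above the projection plane. Between crossings, $F$ meets a level disk of $B$ in $q$ vertical segments, which join the strands to the top face of $B$. From now on we remove $\inte N(J)$ from all surfaces and boxes.

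\begin{lem}\label{flow}
There is a flow in $B$, transverse to $F$ and tangent to $\partial N(J)$, with the following properties.
\begin{enumerate}[(a)]
\item The outer boundary of each level disk is a closed orbit meeting $F$ in $q$ points.
\item Each orbit, followed in either direction, meets $F$ or leaves $B$, and it cannot cross $2q$ rows without meeting $F$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the polynomial model for the fibration of a positive braid, due to Rudolph and Bode; see \cite{Ru,BH}. By Riemann's existence theorem there is a polynomial $f$ of degree $q$, with critical values $v_i=e^{2\pi\sqrt{-1}\,i/q}$ for $1\leq i<q$, such that the preimage of $[0,v_i]$ joins the $i$-th root to the $(i+1)$-st. The preimages of the positive real axis all leave this chain of arcs on the same side. We identify them with the vertical segments, reversing the order of the arguments of the $v_i$ if the orientation requires it.

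For each letter $\sigma_i$, move $v_i$ radially towards $0$, turn it once counterclockwise around $0$, and move it back, keeping the other critical values fixed. This lifts to a path of polynomials $f_t$ whose roots trace the braid. We identify $B$ with $\{r\leq|f_t(z)|\leq r'\}$, for small $r$ and large $r'$. The set $\{\arg f_t=0\}$ has one saddle for each letter, and is $F\cap B$. Multiply $f_t$ by $e^{\sqrt{-1}\,\varepsilon t}$, with $\varepsilon$ very small. The arguments $\theta_i(t)$ of the critical values now have positive derivatives.

Put $\Theta=\arg f_t(z)$. By a partition of unity there is a vector field with $d\Theta=1$ that is tangent to $\{|f_t|=r\}$ and $\{|f_t|=r'\}$, and preserves $t$ outside a thin neighborhood of the critical points of the $f_t$. This gives (a). It also shows that an orbit meets $F$ within time $2\pi$, unless it leaves $B$ first.

Consider an orbit segment on which $\Theta$ stays in $[0,2\pi]$. Along it, $t$ changes only while $\Theta$ is close to some $\theta_i(t)$. So when it first reaches a level between two rows, $\Theta$ is close to one of the $q-1$ numbers $\arg v_i$. This cannot be the same number at the two ends of a row. Indeed, $\Theta$ would stay close to $\arg v_i$ in between, whereas halfway through a letter $\sigma_i$ no $\theta_j(t)$ is close to $\arg v_i$. Since $\Theta$ is monotone, the segment crosses fewer than $q$ rows.
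\end{proof}

Put $\Sigma_j=F\cap B_j$. Its frontier in $F$ consists of $q$ arcs $\omega_1,\dots,\omega_q$ with ends on $\partial N(J)$. The arc $\omega_k$ goes up the $k$-th vertical segment at the start of $B_j$, along the top face, and down the $k$-th vertical segment at the end of $B_j$. For $j\geq1$, let $U_j$ be the union of the orbit segments that start on $\Sigma_j$ and end at their next return to $F$. By Lemma \ref{flow},
$$B_{j+1}\subset U_j\subset B_{j-1}.$$
In the exterior of $J$ cut along $F$, the set $U_j$ is a product $\Sigma_j\times[0,1]$. Its frontier consists of the disks $\omega_k\times[0,1]$, which are product disks in the sense of Gabai \cite{Ga}.

\begin{lem}\label{survive}
There is an incompressible Seifert surface for $J$ that agrees with $F$ in $B_j$, for some bounded $j$.
\end{lem}

\begin{proof}
Suppose that a Seifert surface agrees with $F$ in $B_{j-1}$ and is compressible. Choose a compressing disk $E$ that meets the product disks of $U_j$ in as few components as possible. An innermost circle of intersection could be removed. An arc of intersection has both ends on the same horizontal side of a product disk. Surgery along an outermost such arc would split $E$ into two disks, one of which is a compressing disk with fewer intersections. So $E$ misses the product disks. It does not lie in the product $U_j$, so it misses $U_j$.

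Compress along $E$ and discard any closed component. The result has smaller genus and agrees with $F$ in $B_{j+1}$. Now $2g(F)-1\leq|\beta|\leq(q-1)p+O(1)$, so by \eqref{genus} the process stops after boundedly many steps.
\end{proof}

We rename this surface $F$, and renumber the boxes so that it agrees with the original surface in $B_0$.

\begin{lem}\label{torus}
After an isotopy of $T$ in the exterior of $J$, the surface $S=F\cap X$ is a fiber of $X$ over the circle, and $U_2\subset X$. Moreover, the flow on $U_2$ extends to a suspension flow on $X$ with cross-section $S$.
\end{lem}

\begin{proof}
Make $|F\cap T|$ minimal. The pieces of $F$ on both sides of $T$ are then essential. The slope of $\partial F$ is $0$, and not the slope $pq$ of the Seifert fibers of $X$. So $S$ is horizontal, connected and non-separating, and hence is a fiber; see \cite[Chapter VI]{Ja}.

Consider a frontier arc $\omega_k$ of $\Sigma_1$. In the universal cover of the exterior, it joins the boundary planes stabilized by two meridians $y_k,y_k'\in\Phi$. Both planes lie in the lift of $X$ stabilized by $\Phi$. So if $\omega_k$ meets $T$, then some subarc of it in one piece of $F$ is homotopic into $T$. As the piece is essential, this subarc cuts off a bigon in $F$. Removing such bigons, we make $T$ disjoint from all the $\omega_k$.

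No curve of $T\cap F$ lies in $\Sigma_1$. By \eqref{ell}, such a curve would be conjugate to a non-trivial power of $m$, while curves on $F$ have linking number $0$ with $J$. Thus $T$ misses $\Sigma_1$, which contains both horizontal sides of $U_2$. So $T$ meets the product disks of $U_2$ only in circles. These are removed by isotopies in the complement of $F$, and then $U_2\subset X$.

Finally, $X$ cut along $S$ is $S\times[0,1]$, and disjoint product disks in a product are isotopic to vertical ones. So the product structure of $U_2$ extends.
\end{proof}

\subsection{The meridian disk}
Let $P$ be a level disk between two crossings in the interior of $B_3$, and let $c$ be its outer boundary. It is a closed orbit, and it meets $S$ in one point $z_k$ on each frontier arc $\omega_k$ of $\Sigma_2$. In the universal cover $\widetilde X$, let $\tilde c$ and $\widetilde T$ be the lifts of $c$ and $T$ stabilized by $m$.

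\begin{lem}\label{paths}
For each $k$ there is a path $\alpha_k$ in $S\setminus\inte\Sigma_2$, from $z_k$ to $T$, that lifts to a path from $\tilde c$ to $\widetilde T$.
\end{lem}

\begin{proof}
The base orbifold of $X$ is an annulus with one cone point of order $q$. Give its interior the hyperbolic structure with two cusps. Then $\pi_1X$ acts on the upper half plane, which is the universal cover of the interiors of both $P_0$ and $S$. Normalize so that $m$ is the translation by $q$. The stabilizer of $\infty$ is $\pi_1T$, and it acts by translations.

The radial arcs from the punctures of $P_0$ to its outer cusp lift to an ideal tiling dual to the Cayley tree of $\Phi$. The tiles with a vertex at $\infty$ correspond to the vertices of $\fa$. So the fixed point of a meridian in $\Phi$ agrees, up to an error depending only on $q$, with the projection of its axis to $\fa\cong\mathbb R$.

Let $y,y'$ be the bases at the start and the end of $B_2$, and orient $\omega_k$ from start to end. Each lift of $\omega_k$ runs from $g\xi_k$ to $g\xi_k'$, for some $g\in\pi_1X$, where $\xi_k,\xi_k'$ are the fixed points of $y_k,y_k'$. Call the lift \emph{long} if $g\infty=\infty$. The lifts that meet $\tilde c$ are long. Since $B_2$ has large drift along $\fa$, Lemma \ref{hull}(a) shows that the endpoints of a long lift are far apart, and that all long lifts run in the same direction. Since the drift along every other line is at most $b$, and $\pi_1X=\pi_1T\cdot\Phi$, the endpoints of any other lift are at a distance bounded in terms of $q$. Hence only a long lift can separate a long lift from $\infty$.

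The strands of the box are oriented in parallel, so $\Sigma_2$ lies on the same side of all the oriented arcs $\omega_k$. It therefore lies below all long lifts or above all of them. Take a path from the boundary line at $\infty$ to a given long lift that crosses only the lifts separating the two, once each. It starts outside $\Sigma_2$, since $\Sigma_2$ misses $T$. So $\Sigma_2$ lies below the first lift that it reaches, and hence below all long lifts. After crossing one lift the path would be inside $\Sigma_2$, and it could not then reach another long lift from above. So the given lift is the first one reached, and the path gives $\alpha_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{visible}]
Let $B_*\subset B_3$ be a thin box around $P$. Flow $\alpha_k$ forward until it returns to $S$. The strip that it sweeps out misses $\inte U_2$, and hence misses $\inte B_*$. The strip ends in a path from the next point $z_{k'}$ of $c\cap S$ to $T$, and this path again lifts to a path from $\tilde c$ to $\widetilde T$. So it is homotopic in $S$ to $\alpha_{k'}$, fixing $z_{k'}$ and keeping the other end on $T$.

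Now $S\cap B_*$ consists of $q$ thin strips, each with one end on $\partial N(J)$ and the other in the interior of $S$. So $S$ deformation retracts onto the closure of their complement, and the homotopy can be pushed off $\inte B_*$. Together, the strips and homotopies form a singular annulus in $X\setminus\inte B_*$ from $c$ to a loop on $T$ that represents $m$. We may take this loop to be a simple meridian of $V$.

By the theorem of Shapiro and Whitehead \cite{SW}, if disjoint simple curves on the boundary of an orientable $3$-manifold bound a singular planar surface, then some of them bound an embedded planar surface. Neither of our two curves is null-homotopic, so they bound an embedded annulus in $X\setminus\inte B_*$. Its union with the level disk containing $P$ is a meridian disk of $V$ that meets $J$ in $q$ points. The box $B_3$ has at least $\binom q2$ rows and is a box of $D$.
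\end{proof}

\section{Crossing numbers of cable knots}

A meridian disk of $V$ that meets $J$ in exactly $q$ points gives a surface in $X$ that is homologous to the fiber $P_0$ and has the same Euler characteristic. It is therefore isotopic to $P_0$, and it cuts $J$ into a braid conjugate to $\delta^p$. Replacing the word of the box in Theorem \ref{visible} by another braid word amounts to inserting a braid at this disk. So the result is a diagram of a closed $q$-braid in $V$.

We can now prove the remaining results of the introduction, which we restate.

\begin{named}{Theorem \ref{main}}
Let $K$ be a non-trivial adequate knot and let $q\geq 2$. For all but finitely many integers $p$ coprime to $q$, we have $c(K_{p,q})=q^2\,c(K)+(q-1)\,|p-q\,\writhe(K)|$.
\end{named}

\begin{proof}
The mirror image of $K_{p,q}$ is the $(-p,q)$-cable of the mirror image of $K$. So we may assume that $p$ is large and positive. The right-hand side of \eqref{upper} is then $(q-1)p+C$, where
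$$C=q\,c(K)+2q(q-1)\,c_-(K).$$
Let $D$ be a minimal diagram of $K_{p,q}$. By \eqref{upper}, Theorem \ref{visible} applies to $D$.

Every permutation of $q$ letters is a product of at most $\binom q2$ adjacent transpositions. So, by keeping at most one letter from each row of the box, we can realize any permutation. Thus we can delete some number $r$ of letters from the box, and obtain a diagram $D'$ of a closed pure braid in $V$ with exponent sum $(q-1)p-r$. Corollary \ref{pure} gives
$$c(K_{p,q})=c(D')+r\geq (q-1)p+C.$$
Together with \eqref{upper}, this proves the theorem.
\end{proof}

\begin{named}{Corollary \ref{stable}}
For any non-trivial knot $K$ and any $q\geq2$, we have $c(K_{p+q,q})=c(K_{p,q})+q(q-1)$ for all large $p$ coprime to $q$.
\end{named}

\begin{proof}
For $p>0$ put $a_p=c(K_{p,q})-(q-1)p$. Cabling a fixed diagram of $K$ shows that $a_p$ is bounded above, and \eqref{genus} shows that $a_p\geq0$. So for large $p$, Theorem \ref{visible} applies to a minimal diagram of $K_{p,q}$. Inserting a positive full twist in the box gives a diagram of $K_{p+q,q}$ with $q(q-1)$ more crossings. Hence $a_{p+q}\leq a_p$, and the integers $a_p$ are eventually constant on each residue class modulo $q$.
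\end{proof}

\end{document}
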